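\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{fac}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{ttt}[theo]{}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\bbF}{\mathbb F}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\calC}{\mathscr C}
\newcommand{\calO}{\mathscr O}
\newcommand{\calS}{\mathscr S}
\newcommand{\calX}{\mathscr X}
\newcommand{\calY}{\mathscr Y}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\title[Picard rank one from a single reduction]{$K3$ surfaces of Picard rank one from a congruence modulo a single prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
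\maketitle

\section{Introduction}

\begin{ttt}
This note is about congruence conditions on a sextic form $f_6$ that force the $K3$ surface $w^2=f_6(x,y,z)$ to have geometric Picard rank~$1$. We prove that such a condition exists for every modulus $N\geq2$. For $N=2$, we write one down. None of the proofs uses a computer.
\end{ttt}

\begin{ttt}
By a theorem of T.~Terasoma \cite{Te}, there are $K3$ surfaces over $\bbQ$ of geometric Picard rank~$1$. Explicit examples have been found by reduction modulo~$p$. Since the rank over $\overline\bbF_p$ is even, one has to show that some classes do not lift. This has been done in the following ways.

\begin{itemize}
\item[i)] R.~van Luijk \cite{vL} compares the discriminants at two primes where the rank is~$2$. He obtains a residue class of quartics modulo~$6$.
\item[ii)] A.-S.~Elsenhans and J.~Jahnel \cite{EJ1} compare the Galois modules at two primes, which permits reductions of higher rank. Their main result is a residue class of sextics modulo $15$ in which every $K3$ surface has rank~$1$.
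\item[iii)] The same authors \cite{EJ2} use a single odd prime. The cokernel of specialization is then torsion-free, and it suffices to check that one particular class does not lift, for instance modulo~$p^2$. E.~Costa and E.~Sert\"oz \cite{CS} compute the obstruction to higher $p$-adic precision.
\end{itemize}

Methods of this kind were recently applied in degrees $6$ and $8$ \cite{AS} and in degree $10$ \cite{dV}. All these examples rest on machine computations, and all need more than the reduction modulo one prime. There is a reason for the latter. If the reduction is smooth and of finite height, then it has a lift to the Witt ring to which its whole Picard group extends~\cite{LM}.
\end{ttt}

\begin{ttt}
{\bf The improvement.} We use singular reductions instead, and obtain three results.

\begin{itemize}
\item[a)] Every sextic with
$$f_6\equiv x^5y+y^5z+z^5x+y^3z^3+x^4y^2+x^2y^4+x^2z^4+y^4z^2\pmod 2$$
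defines a $K3$ surface of geometric Picard rank~$1$. Over a number field, the congruence is needed only modulo one prime above $2$, however ramified (Theorem~\ref{main}).
\item[b)] In every degree $2n\geq6$, the forms over $\overline\bbF_2$ all of whose lifts give double planes of geometric Picard rank $1$ contain a Zariski open dense set. Over $\bbQ$, there is an explicit condition modulo $4$ in every such degree (Theorem~\ref{higher}).
\item[c)] The modulus $15$ in \cite{EJ1} may be replaced by any integer $N\geq2$ (Theorem~\ref{allN}).
\end{itemize}

Modulo $2$, the double cover is purely inseparable, and a divisor class in characteristic zero is determined, up to the hyperplane class, by one integer at each node of the reduction. A residue theorem gives a linear relation between these integers. This leads to a) and~b). For c), we construct over every odd prime field a $K3$ surface of rank $2$ whose second class is the exceptional curve of a node.
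\end{ttt}

\begin{rem}
Two points remain open. For odd $N$, we prove that the residue class exists but do not write out its equation. For $2n\geq8$, we do not know whether the modulus $4$ over $\bbQ$ can be lowered to~$2$.
\end{rem}

\begin{rem}
Degeneration to inseparable covers was used by J.~Koll\'ar \cite{Ko} for questions of rationality. Inseparable double sextics with $21$ nodes, and binary codes on the set of nodes, were studied by I.~Shimada \cite{Sm}. The trinomial in Theorem~\ref{higher}.b) occurs in T.~Shioda's surfaces of Picard rank $1$ and prime degree \cite{Sd}. That the locus of higher rank is $p$-adically nowhere dense is due to D.~Maulik and B.~Poonen \cite{MP}. Result~b) says that, for $p=2$, it even misses most residue discs entirely.
\end{rem}

\section{The Picard group and the critical points modulo 2}
\label{theory}

\begin{ttt}
Fix $n\geq3$. Let $k$ be an algebraically closed field of characteristic $2$ and $R_j$ the space of forms of degree $j$ in $x,y,z$ over~$k$. Sorting monomials by the parities of their exponents, we write $\bar f\in R_{2n}$ uniquely as
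$$\bar f=P^2+yzA^2+zxB^2+xyC^2,\qquad P\in R_n,\quad A,B,C\in R_{n-1}.$$
Throughout this section, we assume that {\em $A$, $B$, $C$ have no common zero in}~$\bP^2$.

The partial derivatives of $\bar f$ are $zB^2+yC^2$, $zA^2+xC^2$, and $yA^2+xB^2$. The set $Z\subset\bP^2$ of their common zeroes is therefore the set of fixed points of the map $(A^2:B^2:C^2)$. Each $Q\in Z$ has exactly $2n-3$ representatives satisfying
\begin{equation}\label{sys}
A^2=x,\qquad B^2=y,\qquad C^2=z.
\end{equation}
We always evaluate forms at such a representative. Forms of degree divisible by $2n-3$ thus become functions on~$Z$. The system \eqref{sys} has Jacobian $1$ and no solutions at infinity. Hence it has $(2n-2)^3$ solutions, including the origin, and
$$\#Z=4n^2-6n+3=2\dim R_{2n-3}+1.$$
On the solutions, $\bar f=a^2$ for $a:=P+ABC$. In particular, the curve $\bar f=0$ is smooth if and only if $a$ has no zero on~$Z$.
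\end{ttt}

\begin{lem}\label{EJac}
{\rm a)} If a polynomial vanishes on all solutions of \eqref{sys}, then its part of highest degree lies in the ideal $(A^2,B^2,C^2)$. Further, $ABC\,G\in(A^2,B^2,C^2)$ if and only if $G\in(A,B,C)$.

\noindent
{\rm b)} Let $G$ be a form of degree $2n-3$ or $4n-6$. Lift $A,B,C,G$ to a complete discrete valuation ring $V$ of characteristic zero with residue field $k$, and lift each $Q$ to a solution $\widetilde Q$ of \eqref{sys} over~$V$. Then $\sum_{Q\in Z}G(\widetilde Q)\in2V$. In particular, $\sum_{Q\in Z}G(Q)=0$.

\noindent
{\rm c)} For $G\in R_{6n-9}$, one has $\sum_{Q\in Z}G(Q)=0$ if and only if $G\in(A^2,B^2,C^2)$.
\end{lem}

\begin{proof}
a) The ideal defined by \eqref{sys} is radical, and the leading forms of its three generators are a regular sequence. They therefore generate its ideal of leading forms. The second assertion holds because $k[x,y,z]$ is free over $k[A,B,C]$.

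b) Let $J$ be the Jacobian of the lifted system. The Euler--Jacobi formula \cite[Section~5.2]{GH} says that the sum of $G/J$ over all solutions vanishes for every polynomial $G$ of degree less than $6n-9$. We have $J\equiv1\pmod 2$. For the forms in question, the sum of $G$ over all solutions is $2n-3$ times the sum over~$Z$.

c) The algebra $k[x,y,z]/(A^2,B^2,C^2)$ is one-dimensional in degree $6n-9$ and zero in higher degrees. Thus every function on the solutions is given by a polynomial of degree at most $6n-9$, and those given by polynomials of smaller degree form a hyperplane. Summation is a non-zero linear form. By the proof of b), its kernel is this hyperplane.
\end{proof}

\begin{ttt}\label{setup}
{\bf Lifts.} Let now $k=\overline\bbF_2$ and suppose that the curve $\bar f=0$ is smooth. Let $K$ be a finite extension of $W(k)[\frac12]$ and $f$ a form over $\calO_K$ which reduces to~$\bar f$. Then $S\colon w^2=f$ is a smooth surface over~$K$. We denote the pull-back of a line by~$H$.

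Consider $Q\in Z$, say with $z(Q)\neq0$, and work in the chart $z=1$. As $\bar f_{xy}=C^2$ does not vanish at $Q$, the critical point is non-degenerate. It lifts to a critical point of $f$ over $\calO_K$, where the quadratic part is a product of two independent linear forms. The identity $uv+uF+vG=(u+G)(v+F)-FG$ removes the higher terms successively. Hence there are formal coordinates $u,v$ over $\calO_K$ such that
$$f=c_Q+uv,\qquad c_Q\in\calO_K^*.$$

Choose a finite Galois extension $L/K$ with $\Pic(S_L)=\Pic(S_{\overline K})$ which contains $\sqrt2$, all $\sqrt{c_Q}$, and the square roots of the coefficients of~$f$. Put $V=\calO_L$ and let $\calS$ be the double cover $w^2=f$ of~$\bP^2_V$. Its special fiber is integral and homeomorphic to~$\bP^2_k$. Outside $Z$, the scheme $\calS$ is smooth over $V$, so $\Pic(S_L)=\Pic(\calS\setminus Z)$. The completed local ring at $Q$ is the normal domain
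$$V[[u,v]][w]\big/\big((w-\sqrt{c_Q})(w+\sqrt{c_Q})-uv\big).$$
Let $U_Q$ be its punctured spectrum and $I_Q$ the ideal $(u,w-\sqrt{c_Q})$.
\end{ttt}

\begin{lem}\label{nu}
{\rm a)} The group $\Pic(U_Q)$ is infinite cyclic, generated by~$I_Q$. Restriction therefore defines a homomorphism $\Pic(S_{\overline K})\to\bbZ^Z$, $D\mapsto(\nu_Q(D))_{Q\in Z}$.

\noindent
{\rm b)} Its kernel has rank~$1$.

\noindent
{\rm c)} For $\sigma\in\Gal(L/K)$, one has $\nu_Q(\sigma D)=\chi_Q(\sigma)\nu_Q(D)$, where $\chi_Q(\sigma):=\sigma(\sqrt{c_Q})/\sqrt{c_Q}$.
\end{lem}

\begin{proof}
a) The blow-up of $I_Q$ is regular. It is an isomorphism over $U_Q$ and its closed fiber is $\bP^1_k$, of codimension two. Its Picard group is therefore $\Pic(U_Q)$. The graded pieces of the formal neighborhood of the closed fiber are globally generated sheaves on $\bP^1_k$, so they have no~$H^1$. By the theorem on formal functions, a line bundle is determined by its degree on~$\bP^1_k$. The ideal $I_Q$ has degree~$1$.

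b) A class $D$ in the kernel extends to a line bundle on~$\calS$. On the special fiber, the square of every function comes from~$\bP^2_k$. Hence $2D-mH$ is trivial there for some $m$, and so it is numerically trivial on the generic fiber.

c) On $U_Q$, the product of $(u,w-\sqrt{c_Q})$ and $(u,w+\sqrt{c_Q})$ is the principal ideal~$(u)$.
\end{proof}

\begin{ttt}
Let $\Lambda\subset\bbZ^Z$ be the saturation of the image of $\Pic(S_{\overline K})$. The geometric Picard rank of $S$ is $1$ if and only if $\Lambda=0$.

Taking square roots of the coefficients of $f$, we obtain lifts of $P,A,B,C$ to $V$, denoted by the same letters, such that
\begin{equation}\label{dec}
f=P^2-(yzA^2+zxB^2+xyC^2)+2G
\end{equation}
for a form $G$ over~$V$. As before, $\widetilde Q$ is a solution of \eqref{sys} over $V$ which lifts~$Q$.
\end{ttt}

\begin{prop}\label{period}
For every $\nu\in\Lambda$ and every form $h$ of degree $n-3$ over~$V$,
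$$\sum_{Q\in Z}\nu_Q\sqrt{f(\widetilde Q)}\;h(\widetilde Q)\equiv0\pmod{2V}.$$
\end{prop}

\begin{proof}
{\em First step. A logarithm.}
Let $\iota$ be the involution $w\mapsto-w$. Trivialize $\calO(n)$ locally and let $g=g_0+g_1w$ be a local unit on the $2$-adic completion of~$\calS$. Then $g/\iota g=1+2we$ for $e:=g_1/\iota g$. Put
$$\lambda(g):=\frac1{2w}\log\frac g{\iota g}=\sum_{j\geq1}\frac{(-2)^{j-1}}j\,w^{j-1}e^j.$$
The coefficients are $2$-adic integers tending to zero. Thus the series converges, and $\lambda(g)$ modulo $2^r$ depends only on $g$ modulo~$2^r$. The first expression shows that $\lambda(gg')=\lambda(g)+\lambda(g')$ and that $\lambda(g)$ is $\iota$-invariant. As $w$ is a section of $\calO(n)$, we see that $\lambda(g)$ is a local section of $\calO_{\bP^2}(-n)$. Modulo $2$, only two terms survive, and
\begin{equation}\label{lam}
\lambda(g)\equiv e+we^2\equiv g_0g_1/g^2\pmod2.
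\end{equation}

{\em Second step. A linear relation.}
Let $\bP_r$ be the projective plane over $V/2^r$. The map $\calS\otimes V/2^r\to\bP_r$ is a homeomorphism. Applying $\lambda$ to transition functions, we associate with $D\in\Pic(\calS\setminus Z)$ a class in the first term of the local cohomology sequence
$$H^1(\bP_r\setminus Z,\calO(-n))\longrightarrow\bigoplus_{Q\in Z}H^2_Q(\bP_r,\calO(-n))\longrightarrow H^2(\bP_r,\calO(-n)).$$
The summand at $Q$ is the first cohomology of the punctured spectrum of $(V/2^r)[[u,v]]$, and the first arrow is restriction. The construction of $\lambda$ is compatible with completion at~$Q$. The component at $Q$ of our class is therefore $\nu_Q(D)\lambda(I_Q)$.

For varying $r$, the images of $\lambda(I_Q)$ under the second arrow define an element $\theta_Q\in H^2(\bP^2_V,\calO(-n))$. By exactness, $\sum_Q\nu_Q(D)\theta_Q=0$. This is an equation in a free $V$-module. Consequently, $\sum_Q\nu_Q\theta_Q=0$ for all $\nu$ in the saturation~$\Lambda$.

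{\em Third step. The local terms modulo\/ $2$.}
Again, let $z(Q)\neq0$. The ideal $I_Q$ is generated by $1$ where $u\neq0$ and by $g=w-\sqrt{c_Q}$ where $v\neq0$. As $g^2\equiv uv$, formula \eqref{lam} shows that $\lambda(I_Q)$ is given modulo $2$ by the \v Cech cocycle $\sqrt{c_Q}/uv$. Its Serre pairing with $h$ is the residue of $\sqrt{c_Q}\,h\,dx\wedge dy/uv$. At $u=v=0$, we have $\partial(u,v)/\partial(x,y)\equiv f_{xy}\equiv C^2\pmod2$. So the residue is the value of $\sqrt{c_Q}\,h/C^2$ at this point, in the chart $z=1$.

By \eqref{sys} and \eqref{dec}, the point $\widetilde Q=(x,y,z)$ is critical modulo~$2$. Thus $u$ and $v$ take values in $2V$ there, and $f(\widetilde Q)\equiv z^{2n}c_Q\pmod4$. In $V$, the congruence $s^2\equiv s'^2\pmod4$ implies $s\equiv s'\pmod2$. Since $C(\widetilde Q)^2=z$, we find
$$\langle\theta_Q,h\rangle\equiv\frac{\sqrt{f(\widetilde Q)}}{z^n}\cdot\frac{h(\widetilde Q)}{z^{n-3}}\cdot\frac{z^{2n-2}}{C(\widetilde Q)^2}=\sqrt{f(\widetilde Q)}\;h(\widetilde Q)\pmod2.$$
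The assertion follows from the second step.
\end{proof}

\begin{defi}
A vector $\nu\in\bbF_2^Z$ is called {\em unobstructed\/} if $\sum_{Q\in Z}\nu_Q\,a(Q)h(Q)=0$ for all $h\in R_{n-3}$.
\end{defi}

By Proposition \ref{period}, the reduction modulo $2$ of every element of $\Lambda$ is unobstructed.

\begin{prop}\label{crit}
Suppose that
\begin{itemize}
\item[{\rm i)}] every unobstructed vector is constant, and
\item[{\rm ii)}] $Ph^2\notin(A,B,C)$ for some $h\in R_{n-3}$.
\end{itemize}
Then the curve $\bar f=0$ is smooth, and every lift $S$ as in\/ {\rm\ref{setup}} has geometric Picard rank~$1$.
\end{prop}

\begin{proof}
If $a(Q)=0$, then the coordinate vector at $Q$ is unobstructed. Hence i) implies smoothness.

Assume that $\Lambda$ contains a primitive vector. By i), all its coordinates are odd. Lift the form $h$ from ii) to $V$ and put $s_Q:=\sqrt{f(\widetilde Q)}$. Proposition \ref{period} gives $\sum_Qs_Qh(\widetilde Q)\in2V$.

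At $\widetilde Q$, formula \eqref{dec} reads $f=P^2-3(ABC)^2+2G$. That is,
$$s_Q^2=a(\widetilde Q)^2+2b(\widetilde Q)\qquad\text{for}\quad b:=G-PABC-2(ABC)^2.$$
Write $s_Q=a(\widetilde Q)+\sqrt2\,\beta_Q$. Then $\beta_Q^2+\sqrt2\,a(\widetilde Q)\beta_Q=b(\widetilde Q)$. Thus $\beta_Q\in V$, and $\beta_Q^2$ reduces to $b(Q)$.

By Lemma \ref{EJac}.b), $\sum_Qa(\widetilde Q)h(\widetilde Q)\in2V$. Hence $\sum_Q\beta_Qh(\widetilde Q)\in\sqrt2\,V$. Squaring and reducing to $k$, we get
$$\sum_{Q\in Z}(Gh^2+PABC\,h^2)(Q)=0.$$
The form $Gh^2$ has degree $4n-6$ and contributes zero. The form $PABC\,h^2$ has degree $6n-9$. Parts c) and a) of Lemma \ref{EJac} now show $Ph^2\in(A,B,C)$, a contradiction.
\end{proof}

\begin{ttt}
The next lemma serves to verify condition~i). It holds over every algebraically closed field of characteristic~$2$. Write $h\in R_{2n-3}$ as
$$h=xh_1^2+yh_2^2+zh_3^2+xyz\,h_0^2,\qquad h_1,h_2,h_3\in R_{n-2},\quad h_0\in R_{n-3}.$$
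On the solutions of \eqref{sys}, we then have
\begin{equation}\label{root}
\sqrt h=Ah_1+Bh_2+Ch_3+ABC\,h_0.
\end{equation}
\end{ttt}

\begin{lem}\label{perp}
The evaluation map $R_{2n-3}\to k^Z$ is injective. If some non-constant $\nu\in\bbF_2^Z$ is orthogonal to its image, then there is a non-zero $h\in R_{2n-3}$ such that
$$h(Z)\subset\bbF_2,\qquad h_0=0,\qquad h=Ah_1+Bh_2+Ch_3.$$
\end{lem}

\begin{proof}
Injectivity follows from Lemma \ref{EJac}.a). By \ref{EJac}.b), the space $R_{2n-3}$ is orthogonal to itself and to the constant function~$1$. It does not contain $1$, since $\#Z$ is odd. Counting dimensions, we see that its orthogonal complement is $R_{2n-3}\oplus k\cdot1$. Thus $\nu=h+\varepsilon$, where $h\neq0$ and $\varepsilon=\sum_Q\nu_Q\in\bbF_2$.

It follows that $h=\sqrt h$ on all solutions of~\eqref{sys}. By \eqref{root} and Lemma \ref{EJac}.a), we have $ABC\,h_0\in(A^2,B^2,C^2)$ and so $h_0\in(A,B,C)$. For reasons of degree, $h_0=0$. The last equation now holds on $Z$, and therefore identically.
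\end{proof}

\section{An example}

\subsection{Formulation}

\begin{theo}\label{main}
Let $f_6\in\bbZ[x,y,z]$ be a form of degree $6$ such that
$$f_6\equiv x^5y+y^5z+z^5x+y^3z^3+x^4y^2+x^2y^4+x^2z^4+y^4z^2\pmod 2.$$
Then $w^2=f_6(x,y,z)$ is a $K3$ surface of geometric Picard rank~$1$.

The same is true over every number field, provided that $f_6$ is integral at some prime $\mathfrak p$ above $2$ and the congruence holds modulo~$\mathfrak p$.
\end{theo}

\subsection{The Cartier operator}

\begin{ttt}
Let $n=3$ and let $\bar f$ be defined over~$\bbF_2$. For a cubic form $h$, put
$$\calC h:=Ah_1+Bh_2+Ch_3+Ph_0.$$
This is the Cartier operator of the curve $\bar f=0$, cf.\ \cite{SV}, although we need only the formula. It is additive, and $\calC(c^2h)=c\,\calC h$ for $c\in k$. By \eqref{root},
\begin{equation}\label{cart}
\sqrt h=\calC h+a\,h_0\qquad\text{on }Z.
\end{equation}
Let $\Phi$ be the characteristic polynomial of $\calC$ on the ten-dimensional space of cubic forms over~$\bbF_2$.
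\end{ttt}

\begin{prop}\label{sextic}
Suppose that $A,B,C$ have no common zero and that $\Phi$ is irreducible and not palindromic. Then both conditions of Proposition\/ {\rm\ref{crit}} are fulfilled.
\end{prop}

\begin{proof}
As $\calC$ is surjective, $R_3$ is spanned by $P$ and the nine products of $A,B,C$ with $x,y,z$. Hence $P\notin(A,B,C)$. This is condition~ii).

The order of a root $\gamma$ of $\Phi$ divides $1023=33\cdot31$. If it divided $33$, then $\gamma^{-1}=\gamma^{32}$ would be a root and $\Phi$ would be palindromic. So the order is divisible by~$31$. Let $r$ be the order of the Frobenius as a permutation of~$Z$. Since $\#Z=21$, we have $31\nmid r$. Therefore $\calC^r-1$ is invertible on the cubic forms over~$\bbF_2$. It is $\bbF_{2^r}$-linear, and so it is invertible on those over $\bbF_{2^r}$ as well.

Let $\nu$ be unobstructed and put $\phi(h):=\sum_Q\nu_Qh(Q)$ for $h\in R_3$. By \eqref{cart}, $\phi(\calC h)=\sqrt{\phi(h)}$. If $h$ is defined over $\bbF_2$, then $\phi(h)\in\bbF_{2^r}$ and hence $\phi(\calC^rh-h)=0$. This shows $\phi=0$.

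If $\nu$ were not constant, Lemma \ref{perp} would give a non-zero $h$ with $\calC h=h$ and $h(Z)\subset\bbF_2$. Being determined by its values on $Z$, the form $h$ is defined over~$\bbF_{2^r}$. This contradicts the invertibility of $\calC^r-1$.
\end{proof}

\subsection{The modulo 2 information}

\begin{ttt}\label{comp}
For the sextic of Theorem \ref{main}, we have
$$A=y^2+yz,\qquad B=z^2,\qquad C=x^2,\qquad P=x^2y+xy^2+xz^2+y^2z.$$
The three conics have no common zero. Iterating $\calC$ ten times gives
\begin{align*}
y^3&\mapsto yz^2\mapsto z^3\mapsto x^2z\mapsto x^3\mapsto xy^2+xyz\mapsto y^3+x^2y+xy^2+xz^2\\
&\mapsto y^3+xz^2\mapsto y^2z\mapsto x^2y\mapsto xz^2.
\end{align*}
Thus $\calC^{10}+\calC^7+1$ annihilates~$y^3$. The trinomial $t^{10}+t^7+1$ is well known to be irreducible over~$\bbF_2$. Hence it equals~$\Phi$. It is not palindromic.
\end{ttt}

\subsection{The situation over $\overline\bbQ$}

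\begin{proof}[Proof of Theorem \ref{main}]
Use $\mathfrak p$ to embed the number field into a field $K$ as in~\ref{setup}. This does not change the geometric Picard rank. By \ref{comp} and Proposition \ref{sextic}, we may apply Proposition~\ref{crit}. The branch curve is smooth, so the double plane is a $K3$ surface, and its rank is~$1$.
\end{proof}

\section{Double planes of arbitrary degree}

\subsection{Formulation}

\begin{theo}\label{higher}
Let $n\geq3$.

\noindent
{\rm a)} There is a Zariski open dense set of forms of degree $2n$ over $\overline\bbF_2$ with the following property. For every lift $f$ of such a form to the integers of a finite extension of $W(\overline\bbF_2)[\frac12]$, the surface $w^2=f$ is smooth and has geometric Picard rank~$1$.

\noindent
{\rm b)} Let $f\in\bbZ[x,y,z]$ be a form of degree $2n$ such that
$$f\equiv x^{2n-1}y+y^{2n-1}z+z^{2n-1}x+2x^{2n}\pmod4.$$
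Then the surface $w^2=f$ is smooth and has geometric Picard rank~$1$.
\end{theo}

\subsection{The general form modulo 2}

\begin{proof}[Proof of \ref{higher}.a)]
The map $(A,B,C,P)\mapsto\bar f$ is a homeomorphism of affine spaces. Over the open set where $A,B,C$ have no common zero, the solutions of \eqref{sys} form a finite \'etale covering. Both conditions of Proposition \ref{crit} are open there, and it suffices to show that each holds somewhere. We use that $k[x,y,z]/(A,B,C)$ is Gorenstein with socle in degree $3n-6$.

For ii), take $(A,B,C)=(x^{n-1},y^{n-1},z^{n-1})$. There is a monomial $h$ of degree $n-3$ with all exponents at most $(n-2)/2$. Then $P:=(xyz)^{n-2}/h^2$ satisfies $Ph^2\notin(A,B,C)$.

For i), let the coefficients of $A,B,C$ be indeterminates, generating a field $F$ over~$\overline\bbF_2$. We claim that no form $h$ as in Lemma \ref{perp} exists over~$\overline F$. The solutions of \eqref{sys} are separable over the subfield $F^2$ of squares. So are the coefficients of $h$, as $h$ is determined by its values. Hence the coefficients of $h_1,h_2,h_3$ are separable over~$F$. Differentiate the identity
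$$xh_1^2+yh_2^2+zh_3^2=Ah_1+Bh_2+Ch_3$$
with respect to the coefficient in $A$ of a monomial~$m$. The left hand side gives zero, and we obtain $mh_1\in(A,B,C)$. This holds for every $m$ of degree $n-1$. Since $\deg(mh_1)=2n-3\leq3n-6$, Gorenstein duality implies $h_1\in(A,B,C)$. Thus $h_1=0$. In the same way, $h_2=h_3=0$, which proves the claim.

So a non-constant $\nu\in\bbF_2^Z$ is never orthogonal to $R_{2n-3}=R_n\cdot R_{n-3}$. The forms $P$ for which $\nu$ is unobstructed therefore lie in a proper affine subspace of~$R_n$. There are only finitely many $\nu$, and condition i) holds for general~$P$.
\end{proof}

\subsection{The modulo 4 information}

\begin{proof}[Proof of \ref{higher}.b)]
We take $K=W(\overline\bbF_2)[\frac12]$. Here $(A,B,C)=(y^{n-1},z^{n-1},x^{n-1})$ and $P=0$. A non-zero solution of \eqref{sys} has no zero coordinate. Thus $a$ does not vanish on $Z$, and the branch curve is smooth. A solution is determined by~$y$. Hence $x/y=y^{2n-3}$ is an injective function on~$Z$.

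At the Teichm\"uller lift of a solution, we have $f\equiv xyz\,(3+2x/y)\pmod4$. The coordinates $u,v$ of \ref{setup} are divisible by $2$ there, and Teichm\"uller units are squares. So $c_Q$ is congruent modulo $4$ to the square of a unit times $3+2x/y$. For $Q\neq Q'$, it follows that $c_Q/c_{Q'}$ is a square times $1+2\varepsilon$ for a unit~$\varepsilon$. Such an element is not a square in~$K$.

The characters $\chi_Q$ are thus pairwise distinct. If $\Lambda\neq0$, then Lemma \ref{nu}.c) shows that $\Lambda$ contains a coordinate vector. As $a$ has no zero on $Z$, no coordinate vector is unobstructed. This contradicts Proposition~\ref{period}.
\end{proof}

\section{Arbitrary moduli}

\subsection{Formulation}

\begin{theo}\label{allN}
For every integer $N\geq2$, there is a sextic form $g_6\in\bbZ[x,y,z]$ with the following property. Whenever $f_6\equiv g_6\pmod N$ and the curve $f_6=0$ is smooth over $\bbQ$, the $K3$ surface $w^2=f_6$ has geometric Picard rank~$1$.
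\end{theo}

A residue class is Zariski dense, so it contains smooth sextics. In this section, $p$ is an odd prime and $U$ is the hyperbolic plane. For a surface $X$ over $\bbF_p$, we write $\overline X$ for its base change to~$\overline\bbF_p$. Recall that a $K3$ surface $X$ over $\bbF_p$ is ordinary if and only if $\#X(\bbF_p)\not\equiv1\pmod p$.

\subsection{Reductions with one node}

\begin{lem}\label{node}
Let $X$ be a $K3$ surface over $\bbF_p$ with $\Pic(\overline X)\cong\langle2\rangle\oplus\langle-2\rangle$. If $p=3$, assume that $X$ is not ordinary. Then $X$ is the minimal resolution of a double sextic $w^2=\bar f$ over~$\bbF_p$. Every smooth surface $S\colon w^2=f$ over $\bbQ_p$, where $f$ is a lift of $\bar f$ to $\bbZ_p$, has geometric Picard rank~$1$.
\end{lem}

\begin{proof}
Up to sign, there is only one class of square~$-2$. So $\overline X$ contains exactly one smooth rational curve~$E$. The positive generator $H$ of $E^\perp$ is nef and Galois invariant, hence defined over~$\bbF_p$. All intersection numbers are even, so no elliptic pencil has degree $1$ with respect to~$H$. By \cite{SD}, the system $|H|$ defines a morphism of degree two to~$\bP^2$. It contracts only~$E$. This gives the model $w^2=\bar f$, whose only singularity is a node.

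Over $W=W(\overline\bbF_p)$, the lift is given \'etale locally at the node by $w^2=c+uv$, with $0\neq c\in pW$. Let $V$ be the ring of integers of $W[\frac1p](\sqrt c)$ and $\mathfrak m$ its maximal ideal. Blowing up $(u,w-\sqrt c)$ yields a smooth proper algebraic space $\calX$ over $V$ with fibers $S$ and~$\overline X$. By good reduction, the Galois group of the fraction field of $V$ acts trivially on the geometric Picard group of~$S$. The latter is therefore $\Pic(\calX)$.

We show that the cokernel of the injection $\Pic(\calX)\to\Pic(\overline X)$ is torsion-free. For $p\geq5$, this is a case of a theorem of M.~Raynaud \cite{Ra}, on which \cite{EJ2} is based. The obstruction to lifting a line bundle lies in $\varprojlim_r H^2(\calX\otimes V/\mathfrak m^r,1+\mathfrak m\calO)$. This is the group of $\mathfrak m$-valued points of the formal Brauer group, a formal group of dimension one \cite{AM}. It has no torsion prime to~$p$. Multiplication by $p$ has the form
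$$[p](t)=pt\,(1+t\,\varphi(t))+b_1t^p+b_2t^{2p}+\cdots$$
with $\varphi\in V[[t]]$ and $b_i\in V$. If $X$ is not ordinary, then $b_1\in\mathfrak m$. As $\mathfrak m^2\subset pV$, in all our cases the terms $b_it^{ip}$ lie in $pt\,\mathfrak m$ for $t\in\mathfrak m$. Hence there is no $p$-torsion either.

If $S$ had geometric Picard rank $2$, the class $E$ would thus lift. By Riemann--Roch, the lift or its negative would be effective. It is orthogonal to $H$, which is ample on~$S$. This is impossible.
\end{proof}

\subsection{Twists of elliptic surfaces}

\begin{lem}\label{twist}
Let $Y$ be a $K3$ surface over $\bbF_p$ with $\Pic(\overline Y)\cong U$, and let $T_2$ be the orthogonal complement of $U$ in $H^2(\overline Y,\bbZ_2(1))$. Suppose that some $\alpha\in T_2$ with $\alpha^2\equiv2\pmod4$ is Frobenius invariant modulo~$2T_2$. Then there is a $K3$ surface $X$ over $\bbF_p$ with $\Pic(\overline X)\cong\langle2\rangle\oplus\langle-2\rangle$ and $\#X(\bbF_p)=\#Y(\bbF_p)$.
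\end{lem}

\begin{proof}
The surface $\overline Y$ has a unique elliptic fibration and a unique section, so both are defined over~$\bbF_p$. All fibers are integral. Hence $Y$ coincides with its Weierstra\ss\ model. Lifting the equation, we get $\pi\colon\calY\to\bP^1_{\bbZ_p}$ with $\calY$ smooth over~$\bbZ_p$. The geometric generic fiber has Picard group $U$, too.

By the Hochschild--Serre spectral sequence and proper base change, $\alpha$ modulo $2$ comes from $H^2(\calY,\mu_2)$. It is orthogonal to the fibers of $\pi$ and thus defines a class in $H^1(\bP^1_{\bbZ_p},R^1\pi_*\mu_2)$. The sheaf $R^1\pi_*\mu_2$ is that of the $2$-torsion sections, which acts on $\calY$ by translations. Let $\calX$ be the twist of $\calY$ by this class. It is an algebraic space, isomorphic to $\calY$ \'etale locally over~$\bP^1_{\bbZ_p}$. In particular, it is smooth and proper over~$\bbZ_p$.

Over $\mathbb C$, we obtain the Tate--Shafarevich twist by the Brauer class of~$\alpha$. This is a $K3$ surface whose transcendental lattice is the kernel of $\langle\,\cdot\,,\alpha\rangle$ modulo $2$ on that of $\calY_{\mathbb C}$. See \cite{Ca} and \cite[Sections 3 and~4]{vG}. Its Picard lattice is therefore even and indefinite, of rank $2$ and discriminant~$-4$. The only such lattices are $U(2)$ and $\langle2\rangle\oplus\langle-2\rangle$. The discriminant form takes a non-integral value at $\alpha/2$, which excludes~$U(2)$.

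The special fiber $X$ has trivial canonical class and $b_2=22$, so it is a $K3$ surface. Its fibration has integral fibers and Jacobian~$Y$. By the Shioda--Tate formula, $\overline X$ has rank~$2$. The index of the image of specialization is a power of $p$, and its square divides~$4$. Hence it is~$1$. Finally, by Lang's theorem, the fibers of $X$ and $Y$ over each point of $\bP^1(\bbF_p)$ are isomorphic.
\end{proof}

\subsection{The modulo $p$ information for $p\geq5$}

We use the following case of L.~Taelman's description of ordinary $K3$ surfaces over finite fields. It is unconditional because $p\geq5$ and the Picard lattice contains a hyperbolic plane.

\begin{fac}[Taelman {\cite{Ta}}]\label{Tael}
Let $p\geq5$. Let $M$ be an even unimodular lattice of signature $(3,19)$ and $F$ an endomorphism of $M$ with the following properties.
\begin{itemize}
\item[{\rm i)}] One has $\langle Fx,Fy\rangle=p^2\langle x,y\rangle$, and $F$ is semisimple with all complex eigenvalues of absolute value~$p$.
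\item[{\rm ii)}] One has $M\otimes\bbZ_p=M^0\oplus M^1\oplus M^2$, of ranks $1,20,1$, with $FM^s=p^sM^s$.
\item[{\rm iii)}] The vectors fixed by some power of $F/p$ form a hyperbolic plane $U$, on which $F=p$.
\end{itemize}
Then there is a $K3$ surface $Y$ over $\bbF_p$ and an isometry $H^2(\overline Y,\bbZ_2)\cong M\otimes\bbZ_2$ which identifies $\Pic(\overline Y)$ with $U$ and the geometric Frobenius with~$F$.
\end{fac}

\begin{ttt}
Define monic polynomials $q_j\in\bbZ[\tau]$ by $q_j(2\cos\theta)=\sin((j+1)\theta)/\sin\theta$, and put
$$g:=p\,q_8+q_7+2q_6-q_5,\qquad\psi:=4+(\tau^2-4)g=p\tau^{10}+\tau^9+\cdots.$$
\end{ttt}

\begin{lem}\label{poly}
For $p\geq5$, the polynomial $\psi$ is irreducible and has ten roots in the interval $(-2,2)$.
\end{lem}

\begin{proof}
For $\theta=(2j+1)\pi/18$ and $j=0,\dots,8$, we have
$$\tfrac14\psi(2\cos\theta)=1-(-1)^j\sin\theta\,\big(p+\cos\theta+2\cos2\theta-\cos3\theta\big).$$
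The bracket is positive, so the value is positive for odd~$j$. For $j=0,8$, the bracket exceeds $6.7$ and $\sin\theta>0.17$. For $j=2,4,6$, the bracket is at least $3$ and $\sin\theta>0.76$. So the value is negative for even~$j$. Together with $\psi(\pm2)=4$, this gives ten changes of sign.

If $\psi$ were reducible, it would have a monic irreducible factor in $\bbZ[\tau]$ of degree at most~$9$. By Kronecker's theorem, this is the minimal polynomial of $\zeta+\zeta^{-1}$ for a root of unity~$\zeta$. Let $m$ be the odd part of the order of~$\zeta$. Modulo $2$, the factorization of $\psi$ into irreducibles is
$$\tau^2(\tau^8+\tau^7+\tau^6+\tau^5+\tau^4+\tau+1).$$
If our factor is divisible by the octic, then $2$ has order $8$ in $(\bbZ/m)^*/\{\pm1\}$, a group with at most $9$ elements. This forces $m=17$, where the order is in fact~$4$. So the factor reduces to $\tau$ or~$\tau^2$. Then $m=1$ and $\zeta+\zeta^{-1}\in\{0,\pm\sqrt2\}$. However, $\psi(0)=12-4p$ and $\psi(\pm\sqrt2)=8-2p\mp2\sqrt2$ are not zero.
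\end{proof}

\begin{prop}\label{large}
For $p\geq5$, there is a surface $Y$ as in Lemma\/~{\rm\ref{twist}}.
\end{prop}

\begin{proof}
We construct the lattice from a twisted trace form, as in \cite{GM} and~\cite{BT}. Let $L_0=\bbQ[\tau]/(\psi)$ and $L=L_0(t)$, where $t+t^{-1}=\tau$. By Lemma \ref{poly}, $L$ is a CM field of degree $20$ with $\bar t=t^{-1}$. The element $t$ is not integral, hence not a root of unity. Multiplication by $t$ preserves the form
$$\langle x,y\rangle_0:=\Tr_{L/\bbQ}\big(x\bar y/\psi'(\tau)\big).$$

{\em The primes different from $p$.}
The ring $R=\bbZ[\frac1p,t]$ is an even $\bbZ[\frac1p]$-lattice. Its dual is $R^\vee=\delta^{-1}R$ for $\delta=t-t^{-1}$. As $\delta^2=\tau^2-4$, we have $R/\delta R=\bbZ[t]/(4,t^2-1)$. Thus $R^\vee/R\cong(\bbZ/4)^2$, with generators $e_1=1/\delta$ and $e_2=t/\delta$.

Now $1/(\delta\bar\delta)=g(\tau)/4$. By Euler's formula, $\Tr_{L_0/\bbQ}(\tau^j/\psi'(\tau))$ is $0$ for $0\leq j\leq8$ and $1/p$ for $j=9$. Hence
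$$\langle e_1,e_1\rangle_0=\langle e_2,e_2\rangle_0=0,\qquad\langle e_1,e_2\rangle_0=\tfrac14.$$
Consequently, $T':=R+2R^\vee$ is even, unimodular, and stable under~$t$. The vector $\alpha:=2e_1+2e_2$ has square $2$, and $t\alpha-\alpha=2t\in2T'$. Put $T'_l=T'\otimes\bbZ_l$ for $l\neq p$.

{\em The prime $p$.}
Over $\bbZ_p$, we have $\psi=(p\tau+\varepsilon)\psi_1$ with $\varepsilon$ a unit and $\psi_1$ monic. This splits $L\otimes\bbQ_p$ into two orthogonal summands. The first is $\bbQ_p\times\bbQ_p$. Its two factors are isotropic, and $t$ has valuations $-1$ and $1$ on them. We choose a vector in each such that their product is~$1$. In the second summand, $p\tau+\varepsilon$ and $\tau^2-4$ are units of the order $\bbZ_p[t]$, which is therefore unimodular. Together with the two vectors, it spans a unimodular lattice~$T'_p$.

{\em The real places.}
The derivative $\psi'$ is positive at five of the ten roots of~$\psi$. Choose four of these. As four is even, class field theory provides $\xi\in L_0^*$ which is negative at exactly these four real places and a norm from $L$ at every finite place. The form $\langle x,y\rangle:=\langle\xi x,y\rangle_0$ has signature $(2,18)$. For every prime $l$, write $\xi=\eta_l\bar\eta_l$ in $L\otimes\bbQ_l$, with $\eta_l$ a unit for almost all~$l$. Let $T\subset L$ be the lattice with completions $\eta_l^{-1}T'_l$. Multiplication by $\eta_l$ is an isometry $T\otimes\bbZ_l\to T'_l$ commuting with~$t$. In particular, $T$ is even and unimodular.

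Thus $M=U\oplus T$ and $F=p\oplus pt$ satisfy the hypotheses of Fact~\ref{Tael}. For the resulting surface, $\eta_2^{-1}\alpha$ is a vector as required.
\end{proof}

\subsection{The modulo 3 information}

\begin{prop}\label{three}
For some $j\in\bbF_3$, the elliptic surface
$$Y_j\colon y^2=x^3-x+t^{11}+j$$
over $\bbF_3$ satisfies the hypotheses of Lemma\/~{\rm\ref{twist}}. Moreover, $\#Y_j(\bbF_3)=16$.
\end{prop}

\begin{proof}
At infinity, the equation is $y^2=x^3-s^8x+s+js^{12}$. Hence the Weierstra\ss\ model is a smooth $K3$ surface, with a cuspidal fiber at $s=0$. This fiber and the zero section span a hyperbolic plane. They contain $7$ rational points, and the affine part contains~$9$.

The space $T_2\otimes\bbQ_2(-1)$ is $H^2_c$ of the affine part, which is the Artin--Schreier covering $x^3-x=y^2-t^{11}-j$ of the plane. The group $\bbZ/3\times\mu_{11}$ acts by translating $x$ and scaling~$t$. By the K\"unneth formula, $H^2_c$ contains each of the $20$ faithful characters once. On each eigenline, the Frobenius of $\bbF_{3^5}$ acts as a root of unity times the product of two Gau\ss\ sums over $\bbF_{3^5}$, for characters of orders $2$ and~$11$.

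The first sum has $3$-adic valuation~$\frac52$. By Stickelberger's theorem, the second has valuation $2$ or $3$, since $22$ and $44$ have ternary digit sums $4$ and~$6$. No eigenvalue has valuation~$5$. Hence $\Pic(\overline Y_j)=U$.

It follows, too, that $T_2$ is free of rank one over $\bbZ[\zeta_{33}]\otimes\bbZ_2\cong W(\bbF_{2^{10}})^2$. As $2^5\equiv-1\pmod{33}$, complex conjugation preserves both factors. The two summands of $T_2$ are therefore orthogonal, and each is unimodular. Let $D\cong\bbF_{2^{10}}$ be the reduction of one of them modulo~$2$.

The Frobenius normalizes $\bbZ/3\times\mu_{11}$ and induces an automorphism of order~$5$. Thus it preserves $D$ and acts semilinearly with respect to a generator of $\Gal(\bbF_{2^{10}}/\bbF_4)$. Its fifth power is a scalar in~$\bbF_4^*$. The three surfaces $Y_j$ are the twists of $Y_0$ by the translations, and these act on $D$ as the three elements of~$\bbF_4^*$. So, for one value of $j$, the scalar is~$1$.

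For this $j$, the fixed space of the Frobenius in $D$ is non-zero by Hilbert's Theorem~90. Being the fixed space of an isometry of odd order, it is non-degenerate. The quadratic form $\alpha^2/2$ modulo $2$ therefore does not vanish identically on it.
\end{proof}

\subsection{The situation over $\overline\bbQ$}

\begin{proof}[Proof of Theorem \ref{allN}]
A form $g_6$ that works for a prime divisor $p$ of $N$ works for~$N$. For $p=2$, apply Theorem~\ref{main}. For odd $p$, Propositions \ref{large} and \ref{three}, combined with Lemma \ref{twist}, give a $K3$ surface $X$ over $\bbF_p$ with $\Pic(\overline X)\cong\langle2\rangle\oplus\langle-2\rangle$. For $p=3$, it has $16$ points and so is not ordinary. By Lemma \ref{node}, any lift $g_6$ of its branch sextic has the property required.
\end{proof}

\end{document}
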